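\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\textit{(\roman*)}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathcal{S}'_h}
\newcommand{\Lb}{\mathrm{L}}
\newcommand{\Lloc}{\mathrm{L}^1_{\mathrm{loc}}}
\newcommand{\Co}{\mathrm{C}_0}
\newcommand{\Cb}{\mathrm{C}_b}
\newcommand{\Cbh}{\mathrm{C}_{b,h}}
\newcommand{\dB}{\dot{\mathrm{B}}}
\newcommand{\dH}{\dot{\mathrm{H}}}
\newcommand{\dW}{\dot{\mathrm{W}}}
\newcommand{\dd}{\,\mathrm{d}}
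\newcommand{\tr}{u_{|_{\partial\Omega}}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Traces of homogeneous Sobolev and Besov spaces\\
on special Lipschitz domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gaudin's trace theorem for homogeneous Sobolev and Besov
spaces on a special Lipschitz domain. It covers the whole range
$s\in(\frac1p,1+\frac1p)$, the two limiting Besov spaces, and the cases $p=1$ and
$p=+\infty$. Each Littlewood--Paley block is restricted to the boundary and
estimated on a layer of matching thickness. The only non-elementary tool is the
Hardy--Littlewood maximal theorem, which is used once.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns boundary values on the special Lipschitz domain
\[
\Omega=\{\,(x',x_n)\in\R^{n-1}\times\R \mid x_n>\phi(x')\,\},\qquad n\geqslant2,
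\]
where $\phi:\R^{n-1}\to\R$ has Lipschitz constant $L<+\infty$. Gaudin \cite{Gau23}
realized the homogeneous Sobolev and Besov spaces on $\Omega$ as spaces of actual
distributions, and proved that the trace operator is bounded as a map
\[
\dH^{s,p}(\Omega)\longrightarrow\dB^{s-1/p}_{p,p}(\partial\Omega),\qquad
\dB^{s}_{p,q}(\Omega)\longrightarrow\dB^{s-1/p}_{p,q}(\partial\Omega),\qquad
s\in(\tfrac1p,1+\tfrac1p),
\]
with further results at the endpoints. The complete statement is
Theorem~\ref{thm:main} below. Earlier proofs are discussed in
Subsection~\ref{sub:earlier}, and our method and its sources in
Subsection~\ref{sub:strategy}.

\subsection{Earlier approaches to trace theorems}\label{sub:earlier}

For inhomogeneous spaces the result is classical. Jonsson and Wallin \cite{JW84}
treat a large class of closed sets by kernel estimates and interpolation. Costabel
\cite{Cos88} and Ding \cite{Din96} give short proofs for Lipschitz domains when
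$p=2$, by means of anisotropic spaces and the Fourier transform. Schneider and
Vyb\'iral \cite{SV13} reach all exponents $p,q$ on bounded Lipschitz domains through
non-smooth atomic decompositions. For recent results on much rougher sets, with
$s<1$, see Chikalov \cite{Chi26}.

Homogeneous estimates are available on the flat half-space \cite{Gau22}, and for
Sobolev--Slobodeckij spaces of order $s\leqslant1$ on special Lipschitz domains
\cite[Chapter~9]{Leo23}. The only proof of the full Theorem~\ref{thm:main} that we
know of is the one in \cite{Gau23}. It flattens the boundary, and a Lipschitz change
of variables does not preserve regularity above $s=1$. The Sobolev case $s>1$ is
therefore handled with vector-valued Sobolev spaces and maximal regularity for the
Poisson semigroup. The Besov case rests on extension operators and on an
interpolation theory for spaces on $\Omega$ that need not be complete.

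\subsection{The strategy and where it comes from}\label{sub:strategy}

\textbf{The goal of this paper} is to prove the same theorem directly from the
definitions. Let $U$ extend $u$ to $\R^n$, and let $f_j$ be the restriction to
$\partial\Omega$ of the $j$-th Littlewood--Paley block of $U$.
\begin{itemize}
\item The block is a convolution at scale $2^{-j}$, and a natural majorant of it
barely changes under a vertical shift of size $2^{-j}$. So $f_j$ and its gradient
are controlled by the size of this majorant on a layer at height about $2^{-j}$
above the boundary (\textbf{Lemma~\ref{lem:layer}}).
\item For Besov spaces, we enlarge the layer to $\R^n$. For Sobolev spaces, we use
that the layers are disjoint (\textbf{Proposition~\ref{prop:blocks}}).
\item We sum the first differences of the $f_j$ (\textbf{Theorem~\ref{thm:main}}).
\end{itemize}
The argument is the same for $s\leqslant1$ and for $s>1$. It uses no extension
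operator, interpolation theorem, duality, atomic decomposition or square function,
and no known trace theorem.

The individual devices are not ours. The closest argument is Johnsen's \cite{Joh00}
for Besov spaces and a hyperplane: he restricts the blocks one at a time and obtains
continuity in the normal variable from the same estimate. Lemma~\ref{lem:exist}
follows his scheme. Disjoint layers come from the flat trace theorem for
Triebel--Lizorkin spaces, see Triebel \cite[Section~2.7.2]{Tri83} and Frazier and
Jawerth \cite[Section~11]{FJ90}. On a graph the $f_j$ no longer have compact
spectrum. A Lipschitz bound replaces this property, as it does for the atoms of
\cite{SV13}, and the resulting summation is the usual one of the $J$-method
\cite[Chapter~3]{BL76}. Inequality \eqref{eq:ftc} is Gagliardo's \cite{Gag57}. Our
contribution is to merge the layers and the Lipschitz bound into one elementary
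inequality, which serves both scales and is homogeneous from the start.

\subsection{Notations and standard tools}

We write $A\lesssim B$ if $A\leqslant CB$, where $C$ depends only on $n,p,s,L$ and on
fixed Schwartz functions. The norm $\nm{\cdot}_p$ is that of $\Lb^p(\R^d)$, where
$d\in\{n-1,n\}$ is clear from the context, and $\nabla'$ is the gradient in $x'$.
The space $\Cb$ consists of the bounded continuous functions, and $\Co$ of those that
vanish at infinity. For a kernel $\kappa$ on $\R^d$ and $j\in\Z$, we set
$\kappa_j:=2^{jd}\kappa(2^j\cdot)$. Convolution with a Schwartz function maps
$\Lb^p$ into $\Cb$ for every $p\in[1,+\infty]$, and maps $\Lb^p+\Co$ into $\Co$ if
$p<+\infty$.

Let $P(x):=(1+|x|)^{-n-1}$ on $\R^n$. This kernel is radial, decreasing and
integrable, so the Hardy--Littlewood maximal theorem
\cite[Chapter~I, Theorem~1, and Chapter~III, Theorem~2]{Ste70} gives
\begin{equation}\label{eq:HL}
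\Big\lVert\sup_{j\in\Z}P_j*|g|\Big\rVert_p\lesssim\nm{g}_p,\qquad 1<p<+\infty.
\end{equation}

For a compatible couple of normed spaces, we put
$K(t,f):=\inf\{\nm{a}_{X}+t\nm{b}_{Y}\mid f=a+b\}$. The space $(X,Y)_{\alpha,q}$
consists of the $f\in X+Y$ for which $t^{-\alpha}K(t,f)$ lies in
$\Lb^q(\R_+,\mathrm{d}t/t)$, with the corresponding norm. Only this definition will
be used.

\section{Homogeneous spaces on the whole space and by restriction}

We use the definitions of \cite{Gau23}, which build on \cite[Chapter~2]{BCD11}. Fix a
radial, non-negative $\varphi\in\mathrm{C}_c^\infty(B(0,4/3))$ equal to $1$ on
$B(0,3/4)$, and let $\psi:=\varphi(\cdot/2)-\varphi$. In Fourier multiplier notation,
\[
\dot S_j:=\varphi(2^{-j}D),\qquad
\dot\Delta_j:=\dot S_{j+1}-\dot S_j=\psi(2^{-j}D),\qquad j\in\Z.
\]
As $N\to+\infty$, $\dot S_N$ tends to the identity pointwise on $\mathcal S'$ and on
$\Lb^1$. The space $\Sh(\R^d)$ consists of the $U\in\mathcal S'(\R^d)$ such that
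$\nm{\Theta(\lambda D)U}_\infty\to0$ as $\lambda\to+\infty$, for every
$\Theta\in\mathrm{C}_c^\infty(\R^d)$. We have
\begin{equation}\label{eq:Sh}
\Lb^p+\Co\subset\Sh,\qquad 1\leqslant p<+\infty.
\end{equation}
Indeed, $\nm{\Theta(\lambda D)U}_\infty\leqslant C_\Theta\lambda^{-d/p}\nm{U}_p$ by
H\"older's inequality. The case of $\Co$ follows by approximation, since the
$\Theta(\lambda D)$ are uniformly bounded on $\Lb^\infty$.

\begin{definition}
The spaces $\dB^s_{p,q}(\R^n)$, $\dH^{s,p}(\R^n)$ and $\dW^{m,1}(\R^n)$ consist of
the $U\in\Sh(\R^n)$ for which, respectively, the norm
\[
\big\lVert(2^{js}\nm{\dot\Delta_jU}_p)_{j\in\Z}\big\rVert_{\ell^q},\qquad
\Big\lVert\sum_{j\in\Z}(-\Delta)^{s/2}\dot\Delta_jU\Big\rVert_p,\qquad
\nm{\nabla^mU}_1
\]
is finite, the series being taken in $\mathcal S'$. The subspace
$\dB^{s,0}_{\infty,q}(\R^n)$ of $\dB^s_{\infty,q}(\R^n)$ is defined by requiring
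$\dot\Delta_jU\in\Co$ for all $j$. For each of these spaces, $\mathrm X(\Omega)$ is
the set of restrictions to $\Omega$ of elements of $\mathrm X(\R^n)$, with
$\nm{u}_{\mathrm X(\Omega)}:=\inf\{\nm{U}_{\mathrm X(\R^n)}\mid U_{|_\Omega}=u\}$.
\end{definition}

We shall write the blocks as convolutions. Choose $\chi\in\mathcal S(\R^n)$ with
$\mathcal F\chi=1$ near the support of $\psi$, and let
$\kappa^{s}:=\mathcal F^{-1}(|\xi|^{-s}\psi)\in\mathcal S(\R^n)$. Comparing symbols,
we find
\begin{align}
\dot\Delta_jU&=\chi_j*\dot\Delta_jU,\label{eq:repB}\\
\dot\Delta_jU&=2^{-js}\kappa^s_j*g,\qquad\text{if } U\in\dH^{s,p}(\R^n)\text{ and }
g:=\sum_{i\in\Z}(-\Delta)^{s/2}\dot\Delta_iU,\label{eq:repH}
\end{align}
as well as $\dot\Delta_jU=-2^{-2j}\kappa^2_j*\Delta U
=-2^{-j}\sum_l(\partial_l\kappa^2)_j*\partial_lU$. Young's inequality then gives
\begin{equation}\label{eq:decay}
\nm{\dot\Delta_jU}_p\lesssim2^{-js}\nm{U}_{\dH^{s,p}(\R^n)},\qquad
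\nm{\dot\Delta_jU}_1\lesssim2^{-jm}\nm{U}_{\dW^{m,1}(\R^n)},\quad m=1,2.
\end{equation}

\section{The trace theorem}

\subsection{Spaces on the boundary}

We identify $\partial\Omega$ with $\R^{n-1}$ through $x'\mapsto(x',\phi(x'))$. This
changes distances and the surface measure by a factor between $1$ and
$\sqrt{1+L^2}$. Up to such constants, the spaces of \cite[Subsection~4.1]{Gau23} are
the following spaces of functions on $\R^{n-1}$.

\begin{definition}\label{def:boundary}
Let $p,q\in[1,+\infty]$ and $\alpha\in(0,1)$. We set
$\dW^{0,p}(\partial\Omega):=\Lb^p$ and
$\dW^{1,p}(\partial\Omega):=\{f\in\Lloc\cap\Sh\mid\nabla'f\in\Lb^p\}$, the latter
with norm $\nm{\nabla'f}_p$. With $\Cbh:=\Cb\cap\Sh$, we define
\begin{gather*}
\dB^\alpha_{p,q}(\partial\Omega):=(\Lb^p,\dW^{1,p})_{\alpha,q}\quad
\text{if }p<+\infty,\\
\dB^\alpha_{\infty,q}(\partial\Omega):=(\Cbh,\Cbh\cap\dW^{1,\infty})_{\alpha,q},\qquad
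\dB^{\alpha,0}_{\infty,q}(\partial\Omega):=(\Co,\Co\cap\dW^{1,\infty})_{\alpha,q}.
\end{gather*}
In the last two couples, the norms are $\nm{f}_\infty$ and $\nm{\nabla'f}_\infty$.
\end{definition}

Two other expressions for the Besov norm occur in \cite{Gau23}, namely
\begin{equation}\label{eq:other}
\big\lVert(2^{m\alpha}\nm{\dot\Delta_mf}_p)_{m\in\Z}\big\rVert_{\ell^q}
\quad\text{and, if $q=p$,}\quad
\Big(\int_{\R^{n-1}}\frac{\nm{f(\cdot+h)-f}_p^p}{|h|^{\alpha p+n-1}}\dd h\Big)^{1/p},
\end{equation}
where the second is the H\"older seminorm if $p=+\infty$. They make sense even when
$f\notin\Sh$. All these quantities are controlled by the modulus of continuity
\[
\omega_m(f):=\sup_{|h|\leqslant2^{-m}}\nm{f(\cdot+h)-f}_p .
\]
This fact is classical, but we include the proof to keep track of the space $\Sh$.

\begin{lemma}\label{lem:modulus}
Let $f\in\Lb^p+\Co$ if $p<+\infty$, and $f\in\Cb$ if $p=+\infty$. Assume that
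$A:=\nm{(2^{m\alpha}\omega_m(f))_{m\in\Z}}_{\ell^q}$ is finite. Then the quantities
\eqref{eq:other} are $\lesssim_\alpha A$. If $p<+\infty$ or $f\in\Cbh$, then
$f\in\dB^\alpha_{p,q}(\partial\Omega)$ with norm $\lesssim_\alpha A$. If $p=+\infty$
and $f\in\Co$, the same holds for $\dB^{\alpha,0}_{\infty,q}(\partial\Omega)$.
\end{lemma}

\begin{proof}
For the second quantity in \eqref{eq:other}, split the range of $h$ into dyadic
shells. Next, cutting $y$ into steps of length at most $1$ shows that
$\nm{f(\cdot-2^{-m}y)-f}_p\leqslant(1+|y|)\,\omega_m(f)$. Integrating against
$\theta\in\mathcal S(\R^{n-1})$, we obtain
\[
\big\lVert\theta_m*f-({\textstyle\int}\theta)f\big\rVert_p\lesssim\omega_m(f).
\]
Taking for $\theta$ the kernel of $\dot\Delta_0$ bounds the first quantity in
\eqref{eq:other}. Taking $\theta=\rho$ and $\theta=\partial_l\rho$, where
$\rho\in\mathcal S(\R^{n-1})$ has integral $1$, gives
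\[
K(2^{-m},f)\leqslant\nm{f-\rho_m*f}_p+2^{-m}\nm{\nabla'(\rho_m*f)}_p
\lesssim\omega_m(f).
\]
This splitting is admissible in each couple. Indeed, $\rho_m*f\in\Co\subset\Sh$ if
$p<+\infty$, and convolution with $\rho_m$ preserves $\Co$ and $\Cbh$. Since
$K(\cdot,f)$ is non-decreasing, the result follows.
\end{proof}

\subsection{The trace operator and the dyadic blocks}

For a function $v$ of $n$ variables and $t\in\R$, we write
\[
R_tv(x'):=v(x',\phi(x')+t),\qquad R:=R_0.
\]

\begin{definition}\label{def:trace}
A function $u\in\Lloc(\Omega)$ \textbf{has a trace} if there is a continuous map
$F:[0,+\infty)\to\Lloc(\R^{n-1})$ such that $F(t)=R_tu$ for almost every $t>0$. The
map $F$ is then unique, and we set $\tr:=F(0)$.
\end{definition}

This is the trace operator of \cite[Subsection~4.2]{Gau23}, which evaluates the
continuous map $t\mapsto R_tu$ at $t=0$. It is linear, depends only on $u$, and is the
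pointwise restriction when $u$ is continuous on $\overline\Omega$.

If $v\in\mathrm C^1(\R^n)$, then $Rv$ is locally Lipschitz, and the chain rule gives
\begin{equation}\label{eq:chain}
|\nabla'Rv|\leqslant(1+L)\,R|\nabla v|\qquad\text{almost everywhere.}
\end{equation}
If also $v\in\Co$, integration along vertical lines gives
\begin{equation}\label{eq:ftc}
\nm{R_tv}_1\leqslant\nm{\partial_nv}_1,\qquad t\in\R.
\end{equation}

The key estimate involves the pairwise disjoint layers
\[
\Omega_j:=\{\,x\in\R^n\mid 2^{-j-1}<x_n-\phi(x')<2^{-j}\,\},\qquad j\in\Z.
\]

\begin{lemma}[Layer lemma]\label{lem:layer}
Let $p\in[1,+\infty]$, $\kappa\in\mathcal S(\R^n)$, $g\in\Lb^p(\R^n)$ and $j\in\Z$.
Then $v:=\kappa_j*g$ satisfies
\[
\nm{Rv}_p+2^{-j}\nm{\nabla'Rv}_p\lesssim2^{j/p}\,\big\lVert P_j*|g|\big\rVert_{\Lb^p(\Omega_j)}.
\]
\end{lemma}

\begin{proof}
We have $|\kappa|+|\nabla\kappa|\lesssim P$, and
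$P_j(z)\leqslant2^{n+1}P_j(z+te_n)$ for $z\in\R^n$ and
$0\leqslant t\leqslant2^{-j}$. For such $t$, it follows that
$|v(x)|+2^{-j}|\nabla v(x)|\lesssim(P_j*|g|)(x+te_n)$. Take $x=(x',\phi(x'))$ and
use \eqref{eq:chain}:
\[
|Rv(x')|+2^{-j}|\nabla'Rv(x')|\lesssim(P_j*|g|)(x',\phi(x')+t).
\]
Now take the $\Lb^p$-norm over $(x',t)\in\R^{n-1}\times(2^{-j-1},2^{-j})$. The left
side does not depend on $t$, which produces the factor $2^{-(j+1)/p}$. The right side
gives the norm on $\Omega_j$, by Fubini's theorem.
\end{proof}

For $U\in\mathcal S'(\R^n)$ and a given $p$, we set from now on
\[
f_j:=R\dot\Delta_jU,\qquad a_j:=\nm{f_j}_p+2^{-j}\nm{\nabla'f_j}_p .
\]

\begin{proposition}\label{prop:blocks}
The following estimates hold.
\begin{enumerate}
\item If $p\in[1,+\infty]$ and $\dot\Delta_jU\in\Lb^p$, then
$a_j\lesssim2^{j/p}\nm{\dot\Delta_jU}_p$.
\item If $p\in(1,+\infty)$ and $U\in\dH^{s,p}(\R^n)$, then
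$\nm{(2^{j(s-1/p)}a_j)_{j\in\Z}}_{\ell^p}\lesssim\nm{U}_{\dH^{s,p}(\R^n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For \textit{(i)}, apply Lemma~\ref{lem:layer} to \eqref{eq:repB}, and use Young's
inequality $\nm{P_j*|g|}_p\leqslant\nm{P}_1\nm{g}_p$. For \textit{(ii)}, apply it to
\eqref{eq:repH}, and let $G:=\sup_jP_j*|g|$. Since the layers are disjoint,
\eqref{eq:HL} yields
\[
\sum_{j\in\Z}\big(2^{j(s-1/p)}a_j\big)^p\lesssim\sum_{j\in\Z}\int_{\Omega_j}G^p
\leqslant\nm{G}_p^p\lesssim\nm{g}_p^p=\nm{U}_{\dH^{s,p}(\R^n)}^p.\qedhere
\]
\end{proof}

It remains to check that the trace is the sum of the $f_j$.

\begin{lemma}\label{lem:exist}
Let $p\in[1,+\infty]$, and let $U\in\Sh(\R^n)$ have all its blocks in $\Lb^p$. Assume
that
\[
\sum_{j\geqslant0}2^{j/p}\nm{\dot\Delta_jU}_p<+\infty,\qquad\text{or that}\qquad
p=1\text{ and }U\in\dW^{1,1}(\R^n).
\]
Then $U_{|_\Omega}$ has a trace $f$, and in $\Lloc(\R^{n-1})$,
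\[
f=\lim_{N\to+\infty}R\dot S_NU=\sum_{j\in\Z}f_j .
\]
If $p<+\infty$, then $\dot S_NU\in\Co$ for all $N$, and $f\in\Lb^p+\Co\subset\Sh$. If
$p=+\infty$, then $f\in\Cb$, and $f\in\Co$ when all the blocks of $U$ are in $\Co$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Low frequencies. By \eqref{eq:repB}, the blocks are in $\Cb$, and in
$\Co$ if $p<+\infty$. Since $U\in\Sh$, we have $\nm{\dot S_{-M}U}_\infty\to0$ as
$M\to+\infty$, so that $\dot S_NU=\sum_{j<N}\dot\Delta_jU$ with uniform convergence.
Hence $\dot S_NU$ and $R\dot S_NU=\sum_{j<N}f_j$ are in $\Cb$, and they are in $\Co$
whenever all the blocks are.

\textbf{Step 2:} High frequencies. We claim that
\begin{equation}\label{eq:cauchy}
\sup_{t\in\R}\,\nm{R_t(\dot S_M-\dot S_N)U}_p\longrightarrow0
\qquad\text{as }M,N\to+\infty.
\end{equation}
Under the first assumption, apply Proposition~\ref{prop:blocks}\,\textit{(i)} to
$\phi+t$, which has the same Lipschitz constant as $\phi$, and sum over the blocks.
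Under the second, \eqref{eq:ftc} bounds the supremum by
$\nm{(\dot S_M-\dot S_N)\partial_nU}_1$, which tends to $0$.

\textbf{Step 3:} Conclusion. The maps $t\mapsto R_t\dot S_NU$ are continuous with
values in $\Lloc(\R^{n-1})$. By \eqref{eq:cauchy}, they converge uniformly to a
continuous map $F$. By Fubini's theorem, $\dot S_NU$ then converges in $\Lloc(\R^n)$.
The limit must be $U$, so $F(t)=R_tU$ for almost every $t$, and the trace is
$f=F(0)$. Finally, $f=R\dot S_0U+\sum_{j\geqslant0}f_j$, where the series converges in
$\Lb^p$. With Step~1 and \eqref{eq:Sh}, this gives the remaining assertions.
\end{proof}

\subsection{The main theorem and some remarks}

\begin{theorem}[{\cite[Subsection~4.3]{Gau23}}]\label{thm:main}
Let $p\in[1,+\infty)$, $q\in[1,+\infty]$ and $k\in\{0,1\}$. In each case below, $u$
has a trace, which belongs to the space on the left of the estimate.
\begin{enumerate}
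\item If $p>1$, $s\in(\frac1p,1+\frac1p)$ and $u\in\dH^{s,p}(\Omega)$, then
\[
\nm{\tr}_{\dB^{s-1/p}_{p,p}(\partial\Omega)}\lesssim\nm{u}_{\dH^{s,p}(\Omega)}.
\]
\item If $s\in(\frac1p,1+\frac1p)$ and $u\in\dB^s_{p,q}(\Omega)$, then
\[
\nm{\tr}_{\dB^{s-1/p}_{p,q}(\partial\Omega)}\lesssim\nm{u}_{\dB^s_{p,q}(\Omega)}.
\]
\item If $s\in(0,1)$ and $u\in\dB^{s,0}_{\infty,q}(\Omega)$, then
$\tr\in\dB^{s,0}_{\infty,q}(\partial\Omega)$ and
\[
\nm{\tr}_{\dB^{s}_{\infty,q}(\partial\Omega)}\lesssim\nm{u}_{\dB^s_{\infty,q}(\Omega)}.
\]
\item If $u\in\dB^{k+1/p}_{p,1}(\Omega)$, then
\[
\nm{\tr}_{\dW^{k,p}(\partial\Omega)}\lesssim\nm{u}_{\dB^{k+1/p}_{p,1}(\Omega)}.
\]
\item If $u\in\dW^{k+1,1}(\Omega)$, then
\[
\nm{\tr}_{\dW^{k,1}(\partial\Omega)}\lesssim\nm{u}_{\dW^{k+1,1}(\Omega)}.
\]
\end{enumerate}
For $p=+\infty$, the trace exists and the estimates \textit{(ii)} and \textit{(iv)}
hold as well, with no claim that the trace lies in $\Sh(\R^{n-1})$. When it does not,
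their left sides are read as the seminorms \eqref{eq:other} and
$\nm{(\nabla')^k\,\cdot\,}_\infty$. All constants depend only on $n$, $p$, $s$ and
$L$.
\end{theorem}

\begin{proof}
We allow $p=+\infty$ in \textit{(ii)} and \textit{(iv)}, and we take $p=+\infty$ in
\textit{(iii)} and $p=1$ in \textit{(v)}. Let $U$ be any extension of $u$ in the space
whose norm is on the right of the estimate, and let $\nm{U}$ be its norm. By the
definition of the Besov norm, or by \eqref{eq:decay}, Lemma~\ref{lem:exist} applies
in every case. So $f:=\tr$ exists and equals $\sum_jf_j$, and $f\in\Lb^p+\Co\subset\Sh$
if $p<+\infty$. As $f$ does not depend on $U$, it suffices to prove the estimates with
$\nm{U}$ on the right and then take the infimum.

\textbf{Step 1:} Points \textit{(i)}, \textit{(ii)} and \textit{(iii)}. Let
$\alpha:=s-1/p\in(0,1)$, and let $q:=p$ in case \textit{(i)}.
Proposition~\ref{prop:blocks} gives
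$\nm{(2^{j\alpha}a_j)_{j\in\Z}}_{\ell^q}\lesssim\nm{U}$. For $|h|\leqslant2^{-m}$,
\[
\nm{f_j(\cdot+h)-f_j}_p\leqslant\min\big(2\nm{f_j}_p,\,|h|\,\nm{\nabla'f_j}_p\big)
\leqslant2\min(1,2^{j-m})\,a_j .
\]
Summing over $j$, we obtain
\[
2^{m\alpha}\omega_m(f)\leqslant2\sum_{j\in\Z}w_{m-j}\,2^{j\alpha}a_j,\qquad
w_l:=\min\big(2^{l\alpha},2^{-l(1-\alpha)}\big).
\]
Since $0<\alpha<1$, we have $w\in\ell^1(\Z)$, and Young's inequality on $\Z$ gives
$\nm{(2^{m\alpha}\omega_m(f))_{m\in\Z}}_{\ell^q}\lesssim\nm{U}$.
Lemma~\ref{lem:modulus} now yields \textit{(i)} and \textit{(ii)}, including the case
$p=+\infty$. In case \textit{(iii)}, $u$ also has an extension whose blocks are in
$\Co$. Hence $f\in\Co\subset\Cbh$ by Lemma~\ref{lem:exist}, and
Lemma~\ref{lem:modulus} yields \textit{(iii)}.

\textbf{Step 2:} Point \textit{(iv)}. By Proposition~\ref{prop:blocks}\,\textit{(i)},
\[
\sum_{j\in\Z}\nm{(\nabla')^kf_j}_p\leqslant\sum_{j\in\Z}2^{jk}a_j
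\lesssim\sum_{j\in\Z}2^{j(k+1/p)}\nm{\dot\Delta_jU}_p=\nm{U}.
\]
So $\sum_j(\nabla')^kf_j$ converges in $\Lb^p$. Its sum is $(\nabla')^kf$ in the sense
of distributions, which proves \textit{(iv)}.

\textbf{Step 3:} Point \textit{(v)}. By Lemma~\ref{lem:exist}, $\dot S_NU\in\Co$. Its
gradient is in $\Co$ too, because $\dot S_NU=\dot S_{N+1}\dot S_NU$. Let $v$ be
$\dot S_NU$ or a difference of two such functions. Applying \eqref{eq:ftc} to $v$ if
$k=0$, and \eqref{eq:chain} and then \eqref{eq:ftc} to $\nabla v$ if $k=1$, we get
\[
\nm{(\nabla')^kRv}_1\lesssim\nm{\nabla^{k+1}v}_1 .
\]
Since $\nabla^{k+1}\dot S_NU\to\nabla^{k+1}U$ in $\Lb^1$, the sequence
$(\nabla')^kR\dot S_NU$ converges in $\Lb^1$, and its limit has norm
$\lesssim\nm{U}$. This limit is $(\nabla')^kf$, which proves \textit{(v)}.
\end{proof}

\begin{remark}
We end with two comments on the statement.
\begin{enumerate}
\item For $p=+\infty$, it is left open in \cite{Gau23} whether the trace belongs to
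$\Sh(\R^{n-1})$. In general it does not. Take $\phi=0$ and $U(x)=\cos x_n$. The
spectrum of $U$ consists of the two points $\pm e_n$, so
$U\in\dB^s_{\infty,q}(\R^n)$ for all $s$ and $q$. Its trace is the constant $1$, which
is not in $\Sh(\R^{n-1})$.
\item As in \cite{Gau23}, the theorem concerns boundedness only, and no right inverse
is claimed. The interpolation, duality and density results of that paper have their
own interest. They are neither used nor reproved here.
\end{enumerate}
\end{remark}

\end{document}
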